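\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathbb{NP}}
\newcommand{\DR}{\textnormal{\textsc{DR}}}
\newcommand{\nDR}{\textnormal{\textsc{nDR}}}
\newcommand{\nSR}{\textnormal{\textsc{nSR}}}
\newcommand{\blk}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{On double-resolution imaging and bipartite matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double-resolution imaging asks for a binary image with prescribed row sums, column sums and numbers of ones in its $2\times2$-blocks. Alpers and Gritzmann proved that this task can be solved in polynomial time, and that it becomes $\NP$-hard when some block values may be off by one. We give short, self-contained proofs of both theorems. The first reduces the task to a single bipartite matching, without local switches or a decomposition by gray level. The second reads a hard instance directly off the incidence matrix of a three-dimensional matching problem. A variant of that construction proves their conjecture that, for larger blocks, the task is $\NP$-hard even with exact data.
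\end{abstract}

\maketitle

\section{Introduction}

A single imaging device rarely captures all relevant detail of a specimen, so one would like to merge the data of several devices into one sharper picture. Alpers and Gritzmann~\cite{ag18} study the algorithmic side of this question in a discrete model. The unknown object is a binary image. One device delivers a coarse grayscale picture, which records the number of ones in each $k\times k$-block. Another delivers the row and column sums at full resolution. The goal is a binary image that is consistent with both.

Row and column sums alone can be handled in polynomial time by the classical work of Gale~\cite{gale} and Ryser~\cite{ryser}. The main theorem of~\cite{ag18} states that, for $k=2$, this remains true when exact gray values are added. Its counterpart states that an error of $\pm1$ in some gray values makes the problem $\NP$-hard. See~\cite{ag17} for related constraints and~\cite{survey} for a survey.

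The only proofs of these theorems that we know of are those in~\cite{ag18}. Tractability is obtained there by normalizing solutions with seven classes of local switches in each direction. A case analysis of the normalized solutions splits the problem into five subproblems, one per gray level, and one of these is solved by a totally unimodular linear program. Hardness is obtained by routing truth assignments through a circuit board of initializers, connectors, collectors, verifiers and transmitters.

Our proof of tractability treats all gray levels at once and needs no normal form. The blocks fix the \emph{total} of the two line sums in a strip, so only their \emph{difference} remains to be realized. Blocks with an odd number of ones contribute $\pm1$ to this difference at no cost to the other direction. Any shortfall must be made up by blocks with two ones, and each of these can help only one of its two strips. This is a bipartite matching problem. For hardness we use one vertical strip per triple and one horizontal strip per element of a three-dimensional matching instance, with no wiring between them.

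Several ingredients have precursors in~\cite{ag18}. The independence of the two directions in odd blocks underlies the treatment of gray levels $1$ and $3$ there, and the linear program for gray level $2$ is in effect an assignment problem like ours. Strips with sums $(3,1)$ and masking by lines of sum zero occur in the circuit board. What is new is the direct feasibility criterion for arbitrary instances (Lem.~\ref{lem:main}) and the form of the reductions. Our proofs use no result of~\cite{ag18}. They rely only on the polynomial-time solvability of bipartite matching~\cite{hk} and the $\NP$-completeness of three-dimensional matching~\cite{karp}.

\section{Notation and Main Results}

Let $k\geq2$ and $\varepsilon\geq0$ be integers, and let $m,n$ be positive multiples of~$k$. An \emph{image} is a $0/1$-array with $m$ columns and $n$ rows. A \emph{line} is a row or a column. The rows are partitioned into \emph{horizontal strips} of $k$ consecutive rows, and the columns into \emph{vertical strips} of $k$ consecutive columns. A \emph{block} is the intersection of a horizontal and a vertical strip, so every block lies in exactly two strips. We display the contents of a block as a matrix, with the first row on top and the first column on the left.

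The super-resolution problem of~\cite{ag18} is the following.

\medskip
\noindent$\nSR(k,\varepsilon)$

\smallskip
\noindent\begin{tabular}{@{\quad}lp{0.8\textwidth}}
Instance: & The dimensions $m,n$; a non-negative integer sum for each line; a \emph{gray value} $v(B)\in\{0,\dots,k^2\}$ for each block $B$; a set of blocks that are declared \emph{reliable}.\\[0.5ex]
Task: & Find an image with the given line sums in which the number of ones in $B$ equals $v(B)$ if $B$ is reliable, and differs from $v(B)$ by at most $\varepsilon$ otherwise; or report that there is none.
\end{tabular}
\medskip

As in~\cite{ag18}, we write $\DR:=\nSR(2,0)$ and $\nDR(\varepsilon):=\nSR(2,\varepsilon)$. Theorems~\ref{thm:P}--\ref{thm:noise} and Cors.~\ref{cor:another} and~\ref{cor:large} below are due to Alpers and Gritzmann~\cite{ag18}; our contribution is their proofs. We begin with the main theorem.

\begin{theorem}\label{thm:P}
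$\DR$ can be solved in polynomial time.
\end{theorem}

The same algorithm settles uniqueness.

\begin{theorem}\label{thm:unique}
There is a polynomial-time test for whether an instance of $\DR$ has exactly one solution.
\end{theorem}

With noise, both questions become hard, and larger blocks do not help.

\begin{theorem}\label{thm:noise}
For each $\varepsilon\geq1$, the problem $\nDR(\varepsilon)$ is $\NP$-hard.
\end{theorem}

\begin{corollary}\label{cor:another}
Let $\varepsilon\geq1$. Given an instance of $\nDR(\varepsilon)$ and one of its solutions, it is $\NP$-complete to decide whether a second solution exists.
\end{corollary}

\begin{corollary}\label{cor:large}
For each $k\geq2$ and $\varepsilon\geq1$, the problem $\nSR(k,\varepsilon)$ is $\NP$-hard.
\end{corollary}

The remaining case was posed as a conjecture in~\cite[Sect.~5]{ag18}. It follows from a variant of our proof of Thm.~\ref{thm:noise}.

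\begin{theorem}\label{thm:three}
For each $k\geq3$, the problem $\nSR(k,0)$ is $\NP$-hard.
\end{theorem}

Section~\ref{sect:reliable} contains the complete proofs of Thms.~\ref{thm:P} and~\ref{thm:unique}. Independently of it, section~\ref{sect:noise} proves Thm.~\ref{thm:noise} and its corollaries, and section~\ref{sect:large} proves Thm.~\ref{thm:three}. Some consequences are collected in section~\ref{sect:final}.

\section{Reliable Data}\label{sect:reliable}

Fix an instance of $\DR$. For a strip $S$, horizontal or vertical, let $s_1(S)$ and $s_2(S)$ be the prescribed sums of its first and second line, and put $d(S):=s_1(S)-s_2(S)$. A solution can exist only if
\begin{equation}\label{eq:total}
s_1(S)+s_2(S)=\sum_{B\subseteq S}v(B)\qquad\text{for every strip }S,
\end{equation}
which we now assume.

The \emph{bias in $S$} of a filled block $B\subseteq S$ is the number of its ones in the first line of $S$ minus the number in the second. By~\eqref{eq:total}, an image with the correct gray values is a solution if, and only if, the biases in each strip $S$ add up to~$d(S)$.

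Each block has a pair of biases, one for each of its strips. A single one, or a single zero, can be placed in either row and either column, while two ones fill a row, a column or a diagonal. Hence the attainable pairs are exactly these:
\begin{equation}\label{eq:table}
\begin{array}{ll}
v(B)\in\{0,4\}: & (0,0);\\
v(B)\in\{1,3\}: & (1,1),\ (1,-1),\ (-1,1),\ (-1,-1);\\
v(B)=2: & (\pm2,0),\ (0,\pm2),\ (0,0).
\end{array}
\end{equation}

Call a block \emph{odd} if $v(B)\in\{1,3\}$ and \emph{half-full} if $v(B)=2$. Let $o(S)$ be the number of odd blocks in~$S$. By~\eqref{eq:total} we have $d(S)\equiv o(S)\pmod 2$, so the \emph{demand}
\[
h(S):=\max\left\{0,\ \frac{|d(S)|-o(S)}{2}\right\}
\]
is an integer. An \emph{assignment} gives each strip $S$ exactly $h(S)$ of the half-full blocks contained in $S$, with no block given to both of its strips.

\begin{lemma}\label{lem:main}
An instance satisfying~\eqref{eq:total} has a solution if, and only if, it has an assignment. A solution can be computed from an assignment in polynomial time.
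\end{lemma}

\begin{proof}
Given a solution, let $H(S)$ be the set of blocks that have bias $\pm2$ in~$S$. By~\eqref{eq:table}, these sets consist of half-full blocks and are pairwise disjoint, and
\[
|d(S)|\leq o(S)+2|H(S)|.
\]
Thus $|H(S)|\geq h(S)$, and discarding surplus blocks leaves an assignment.

Conversely, suppose that an assignment is given. We choose the biases in each strip $S$ separately. Write $d(S)=\sigma|d(S)|$ with $\sigma\in\{1,-1\}$, and give bias $2\sigma$ to the $h(S)$ blocks assigned to~$S$. The remainder
\[
e:=d(S)-2\sigma h(S)=\sigma\min\{|d(S)|,o(S)\}
\]
satisfies $|e|\leq o(S)$ and $e\equiv o(S)\pmod 2$. So we can give bias $1$ to $(o(S)+e)/2$ of the odd blocks in $S$, and bias $-1$ to the other odd blocks. All remaining blocks get bias $0$ in~$S$. The biases in $S$ then add up to $d(S)$.

Since no half-full block is assigned twice, every block has received a pair of biases that~\eqref{eq:table} allows for its gray value. Filling the blocks accordingly yields a solution.
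\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:P}]
If~\eqref{eq:total} fails, report infeasibility. Otherwise form a bipartite graph with $h(S)$ copies of each strip $S$ on one side and the half-full blocks on the other, joining each copy of $S$ to the half-full blocks in~$S$. By~\eqref{eq:total}, there are at most $\sum_B v(B)\leq mn$ copies. An assignment exists precisely if some matching covers all copies, and such a matching provides one. So it suffices to compute a maximum matching, which takes polynomial time~\cite{hk}, and to apply Lem.~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:unique}]
Compute a solution, if there is one. Any other solution fills some block $B$ with a different pattern $F$ of $v(B)$ ones. There are at most $5mn/4$ such pairs $(B,F)$. To test one of them, replace $v(B)$ by~$0$ and subtract the line sums of $F$ from the data. Reject the pair if a sum becomes negative, and otherwise apply Thm.~\ref{thm:P}. The solution is unique if, and only if, no pair gives a feasible instance.
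\end{proof}

\section{Data Uncertainty}\label{sect:noise}

We reduce from the following $\NP$-complete problem~\cite{karp},~\cite[Problem SP1]{gj}.

\medskip
\noindent\textsc{3-Dimensional Matching}

\smallskip
\noindent\begin{tabular}{@{\quad}lp{0.8\textwidth}}
Instance: & Disjoint sets $X,Y,Z$ of equal size $N$, and a set $T\subseteq X\times Y\times Z$.\\[0.5ex]
Task: & Decide whether there is a \emph{perfect matching}, i.e., a set $M\subseteq T$ such that each element of $X\cup Y\cup Z$ lies in exactly one triple of~$M$.
\end{tabular}
\medskip

Let $g(w)$ be the number of triples that contain the element~$w$. We may assume that $g(w)\geq1$ for all~$w$.

\begin{proof}[Proof of Thm.~\ref{thm:noise}]
Take a vertical strip for each triple $t$ and a horizontal strip for each element $w$, and let $B(t,w)$ be their common block. If $w$ is not in $t$, this block is reliable with gray value~$0$. For $t=(x,y,z)$, the blocks $B(t,x)$ and $B(t,y)$ are unreliable with gray value~$1$, and $B(t,z)$ is reliable with gray value~$2$. Every vertical strip has column sums $(3,1)$. The strips of $x\in X$, $y\in Y$ and $z\in Z$ have row sums
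\[
(g(x)+1,\,0),\qquad (g(y)-1,\,0),\qquad (2g(z)-1,\,1),
\]
respectively. This instance is constructed in polynomial time.

Given a perfect matching $M$, fill the blocks of each triple $t=(x,y,z)$ as in Table~\ref{tab:two}, and all other blocks with zeros. Both cases give column sums $(3,1)$. The row sums are correct because each element lies in exactly one triple of~$M$. Each unreliable block contains $0$, $1$ or $2$ ones, so we have a solution.

\begin{table}[htb]
\centering
\begin{tabular}{cccc}\toprule
 & $B(t,x)$ & $B(t,y)$ & $B(t,z)$\\\midrule
$t\notin M$ & $\blk{1&0\\0&0}$ & $\blk{1&0\\0&0}$ & $\blk{1&1\\0&0}$\\[1.5ex]
$t\in M$ & $\blk{1&1\\0&0}$ & $\blk{0&0\\0&0}$ & $\blk{1&0\\1&0}$\\\bottomrule
\end{tabular}
\medskip
\caption{The blocks of a triple in the proof of Thm.~\ref{thm:noise}.}\label{tab:two}
\end{table}

Conversely, given a solution, let $M$ be the set of triples $t=(x,y,z)$ for which $B(t,z)$ has a one in its second row. The second row of the strip of $z$ has sum~$1$. Hence every $z\in Z$ lies in exactly one triple of $M$, and $|M|=N$.

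Let $t=(x,y,z)\notin M$. Then both ones of $B(t,z)$ are in its first row, which leaves column sums $(2,0)$ for $B(t,x)$ and $B(t,y)$ together. The second rows of these two blocks are zero, so both equal $\blk{1&0\\0&0}$. An element $w\in X\cup Y$ lying in no triple of $M$ would therefore have first row sum $g(w)$ instead of $g(w)\pm1$. Thus the $N$ triples of $M$ also cover $X$ and $Y$, and they form a perfect matching.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:another}]
Membership in $\NP$ is clear. In the preceding proof, every solution is the one that Table~\ref{tab:two} produces from its set~$M$. We have seen this for the blocks of triples outside~$M$. For $t=(x,y,z)\in M$, the row sum $g(x)+1$ forces the first row of $B(t,x)$ to be full. The column sums then force $B(t,y)$ to be zero and the ones of $B(t,z)$ to lie in the first column. So solutions correspond bijectively to perfect matchings.

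It remains to see that it is $\NP$-hard to decide whether a second perfect matching exists when one is given. This is known~\cite{un}; we include an argument. Take any instance and number its elements $x_i,y_i,z_i$, with $i$ modulo~$N$. Add new elements $x_i',x_i''$ to $X$, likewise for $Y$ and $Z$, and add the triples
\begin{align*}
\text{first kind:}&\quad (x_i,y_i',z_i''),\ \ (x_i'',y_i,z_i'),\ \ (x_{i+1}',y_i'',z_i);\\
\text{second kind:}&\quad (x_i',y_i',z_i'),\ \ (x_i'',y_i'',z_i'').
\end{align*}
The triples of the first kind form a perfect matching. Each new element lies in exactly one triple of each kind, and these overlaps connect all the new triples. So any perfect matching uses all triples of one kind and none of the other. A second perfect matching therefore exists if, and only if, the original instance has a perfect matching.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:large}]
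As in~\cite{ag18}, append $k-2$ lines of sum $0$ to every strip, keeping the gray values and the reliable blocks. The solutions of the new instance are those of the old one, padded with zeros.
\end{proof}

\section{Larger Blocks}\label{sect:large}

For $k=3$, exact blocks can play the role of the two unreliable ones.

\begin{proof}[Proof of Thm.~\ref{thm:three}]
By padding as above, it suffices to treat $k=3$. We use the strips of section~\ref{sect:noise}, now with three lines each. Again $B(t,w)$ has gray value $0$ if $w$ is not in~$t$. For $t=(x,y,z)$, the blocks $B(t,x)$, $B(t,y)$, $B(t,z)$ have gray values $2$, $7$, $3$. Every vertical strip has column sums $(6,4,2)$. The strips of $x$, $y$ and $z$ have row sums
\[
(g(x)+1,\,g(x)-1,\,0),\qquad (2g(y)-1,\,2g(y)+1,\,3g(y)),\qquad (3g(z)-1,\,1,\,0),
\]
respectively. A perfect matching $M$ yields a solution by Table~\ref{tab:three}, as one sees by adding up rows and columns.

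\begin{table}[htb]
\centering
\begin{tabular}{cccc}\toprule
 & $B(t,x)$ & $B(t,y)$ & $B(t,z)$\\\midrule
$t\notin M$ & $\blk{1&0&0\\1&0&0\\0&0&0}$ & $\blk{1&1&0\\1&1&0\\1&1&1}$ & $\blk{1&1&1\\0&0&0\\0&0&0}$\\[2.5ex]
$t\in M$ & $\blk{1&1&0\\0&0&0\\0&0&0}$ & $\blk{1&0&0\\1&1&1\\1&1&1}$ & $\blk{1&1&0\\1&0&0\\0&0&0}$\\\bottomrule
\end{tabular}
\medskip
\caption{The blocks of a triple in the proof of Thm.~\ref{thm:three}.}\label{tab:three}
\end{table}

Given a solution, define $M$ as in the proof of Thm.~\ref{thm:noise}. Again every $z\in Z$ lies in exactly one triple of~$M$. Let $t=(x,y,z)\notin M$. Then the three ones of $B(t,z)$ fill its first row, which leaves column sums $(5,3,1)$ for the other two blocks. Since $B(t,y)$ supplies at most three ones to the first column, both ones of $B(t,x)$ lie in that column. Hence $B(t,y)$ has column sums $(3,3,1)$, and both of its zeros lie in the third column.

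It follows that the first row of $B(t,x)$ has sum at most $1$, and that of $B(t,y)$ has sum at least~$2$. So an element $x\in X$ in no triple of $M$ would have first row sum at most $g(x)$, and such an element $y\in Y$ would have first row sum at least $2g(y)$. Both contradict the data. As $|M|=N$, the set $M$ is a perfect matching.
\end{proof}

\section{Final Remarks}\label{sect:final}

Applying Hall's theorem~\cite{hall} to the graph in the proof of Thm.~\ref{thm:P} gives a criterion in the style of Gale and Ryser. An instance of $\DR$ is feasible if, and only if,~\eqref{eq:total} holds and every family $\mathcal S$ of strips satisfies
\[
\sum_{S\in\mathcal S}h(S)\ \leq\ \bigl|\{B: v(B)=2 \text{ and } B\subseteq S \text{ for some } S\in\mathcal S\}\bigr|.
\]
If strips are viewed as vertices and half-full blocks as edges, this is the classical condition for orienting a graph with lower bounds on the in-degrees; see Hakimi~\cite{hakimi}.

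It is noted in~\cite{ag18} that hardness requires only about the square root of the number of blocks to be unreliable. Our reduction retains this property. \textsc{3-Dimensional Matching} stays $\NP$-complete when $g(w)\leq3$ for all $w$~\cite[Problem SP1]{gj}. Then $|T|\leq3N$, and $2|T|\leq2\sqrt{3N|T|}$ of the $3N|T|$ blocks are unreliable.

Together, the results classify the whole family of problems: unless $\mathbb P=\NP$, the only polynomial-time solvable case of $\nSR(k,\varepsilon)$ with $k\geq2$ is $(k,\varepsilon)=(2,0)$.

Finally, regard lines as vertices, ones as edges and strips as vertex classes. Then $\nSR(3,0)$ asks for a simple graph with prescribed degrees and a prescribed number of edges within each class and between any two classes. This is a special case of the partition adjacency matrix realization problem, which is conjectured to be $\NP$-complete in~\cite{skeleton}; see also~\cite{cstw}. Theorem~\ref{thm:three} shows that it is $\NP$-complete already for classes of size three.

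\begin{thebibliography}{99}

\bibitem{ag17}
A.~Alpers and P.~Gritzmann.
\newblock Reconstructing binary matrices under window constraints from their row and column sums.
\newblock {\em Fund. Inform.}, 155(4):321--340, 2017.

\bibitem{ag18}
A.~Alpers and P.~Gritzmann.
\newblock On double-resolution imaging and discrete tomography.
\newblock {\em SIAM J. Discrete Math.}, 32(2):1369--1399, 2018. arXiv:1701.04399.

\bibitem{survey}
A.~Alpers and P.~Gritzmann.
\newblock On the reconstruction of static and dynamic discrete structures.
\newblock arXiv:1809.06141, 2018.

\bibitem{cstw}
\'E.~Czabarka, L.~A. Sz\'ekely, Z.~Toroczkai, and S.~Walker.
\newblock An algebraic Monte-Carlo algorithm for the partition adjacency matrix realization problem.
\newblock arXiv:1708.08242, 2017.

\bibitem{skeleton}
P.~L. Erd\H{o}s, S.~G. Hartke, L.~van Iersel, and I.~Mikl\'os.
\newblock Graph realizations constrained by skeleton graphs.
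\newblock arXiv:1508.00542, 2015.

\bibitem{gale}
D.~Gale.
\newblock A theorem on flows in networks.
\newblock {\em Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability}.
\newblock W.~H. Freeman, San Francisco, 1979.

\bibitem{hakimi}
S.~L. Hakimi.
\newblock On the degrees of the vertices of a directed graph.
\newblock {\em J. Franklin Inst.}, 279(4):290--308, 1965.

\bibitem{hall}
P.~Hall.
\newblock On representatives of subsets.
\newblock {\em J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{hk}
J.~E. Hopcroft and R.~M. Karp.
\newblock An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\newblock {\em SIAM J. Comput.}, 2(4):225--231, 1973.

\bibitem{karp}
R.~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In {\em Complexity of Computer Computations}, pages 85--103. Plenum, New York, 1972.

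\bibitem{ryser}
H.~J. Ryser.
\newblock Combinatorial properties of matrices of zeros and ones.
\newblock {\em Canad. J. Math.}, 9:371--377, 1957.

\bibitem{un}
N.~Ueda and T.~Nagao.
\newblock NP-completeness results for NONOGRAM via parsimonious reductions.
\newblock Technical Report TR96-0008, Tokyo Institute of Technology, 1996.

\end{thebibliography}
\end{document}
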